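\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\def\S{{\mathbf S}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}

\begin{document}

\title{Cyclic branched covers of alternating knots\\ via two-bridge links}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Paoluzzi's theorem that a prime alternating knot is
determined by any one of its cyclic branched covers of degree $n>2$. The main
point is that an alternating diagram of the trivial knot, together with an axis
perpendicular to it, always forms a $2$-bridge link.
\end{abstract}

\section{Introduction}

A knot diagram is \emph{alternating} when each of its edges runs from an
overpass to an underpass, and a knot in $\S^3$ is alternating when it has such a
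diagram. Much of the topology of these knots can be read from their diagrams.
This is the case for knottedness, by Bankwitz \cite{Ba}, and for primeness, by
Menasco \cite{Me}.

This note is about their cyclic branched covers. We write $M(K,n)$ for the
$n$-fold cyclic cover of $\S^3$ branched along a knot $K$, and call two knots
\emph{equivalent} if a homeomorphism of $\S^3$ takes one to the other. Non
equivalent knots $K$ and $K'$ are \emph{$n$-twins} if $M(K,n)$ and $M(K',n)$ are
homeomorphic. Kojima \cite{K} proved that two given prime knots are $n$-twins
for only finitely many $n$, yet prime $n$-twins exist for each $n$ \cite{N,S}.
Paoluzzi \cite{P1} showed that alternating knots are far more rigid, and our aim
is a simpler proof of her result.

\begin{Theorem}[Paoluzzi]\label{t:main}
For every $n>2$, a prime alternating knot has no $n$-twin.
\end{Theorem}

Nothing is assumed here about the would-be twin. Both hypotheses are needed.
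Reversing a non invertible summand of a composite knot does not affect its
covers, as Viro observed (see \cite[Section 3]{P2}), and Conway mutation does
not affect the $2$-fold cover. By a theorem of Greene \cite{G}, mutation
accounts for all pairs of prime alternating $2$-twins.

The basic source of twins is a construction of Nakanishi \cite{N} and Sakuma
\cite{S}. Take a link $J\cup A$ with two trivial components whose linking number
is prime to $n$. The preimage of $J$ in $M(A,n)=\S^3$ and the preimage of $A$ in
$M(J,n)=\S^3$ are then knots with the same $n$-fold cover. Zimmermann \cite{Z}
showed that hyperbolic $n$-twins always arise in this way when $n$ is not a
power of $2$, and this is known to extend to all $n>2$ (see
\cite[Section 4.1]{P2}). In particular, a hyperbolic knot with such a twin is
periodic. If the knot is also alternating, a theorem of Costa and Quach Hongler
\cite{CQ} (see also Boyle \cite{Bo} for odd primes) gives it a periodic
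alternating diagram, so that $J$ has an alternating diagram in a plane
perpendicular to $A$. To reach a contradiction one has to exchange $J$ and $A$
by a homeomorphism.

Up to this point we follow the strategy of \cite{P1}, and we rely on the same
general theorems. The work of \cite{P1} lies in finding the exchange. (Our
comparisons refer to its arXiv version.) There the diagram is brought to a
normal form by induction, the parities of its twist regions are adjusted, and
the twists are carried one region at a time from $J$ to $A$. We replace these
steps with one observation: through the crossings of the diagram pass
\emph{concentric} circles, each meeting $J$ twice, and so $J\cup A$ is a
$2$-bridge link. Such links are classically known to be symmetric. Torus knots,
for which \cite{P1} compares eleven kinds of Seifert fibration, are recovered
here from two formulae and one integer read from the base. None of the three
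propositions of \cite{P1} is used. We also prove the form of Zimmermann's
theorem that we need, powers of $2$ included, instead of quoting it.

\bigskip

Section~\ref{s:quotients} shows that $J\cup A$ is a $2$-bridge link, and
Section~\ref{s:symmetry} recalls why its components can be exchanged.
Section~\ref{s:proof} deduces Theorem~\ref{t:main}, and ends with the arguments
for torus knots and for Zimmermann's theorem.


\section{Alternating quotient diagrams of the trivial knot}\label{s:quotients}

This section identifies the links that occur as quotients. We begin with some
terminology.

\begin{definition}
An \emph{$n$-period} of a knot $K$ is an orientation preserving diffeomorphism
$\psi$ of $\S^3$ of order $n$ such that $\psi(K)=K$ and $Fix(\psi)$ is a circle
missing $K$. Its \emph{quotient link} is $J\cup A$, where $J$ and $A$ are the
images of $K$ and $Fix(\psi)$ in $\S^3/\langle\psi\rangle\cong\S^3$.
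\end{definition}

\begin{definition}
A \emph{trivial tangle} is a pair of arcs in a ball obtained by pushing inside
the interiors of two disjoint arcs of its boundary. A link is \emph{$2$-bridge}
if some sphere cuts it into two trivial tangles. We allow the trivial
two-component link.
\end{definition}

Write $\S^3=\R^3\cup\{\infty\}$. Let $\Pi$ be the horizontal plane through the
origin $O$, and let $A$ be the vertical axis together with $\infty$. A knot
diagram $D$ in $\Pi\setminus\{O\}$ will be called \emph{annular}. It gives a
knot $J$ disjoint from $A$ once its overpasses are slightly raised, and we raise
them without changing their distance from $O$. An orientation preserving
homeomorphism of $\Pi$ fixing $O$ changes the link $J\cup A$ only by an isotopy.

Suppose that $K$ has an alternating annular diagram which is invariant under the
rotation $\psi$ through $2\pi/n$ about $A$. The quotient map of $\psi$
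multiplies angles about $A$ by $n$. It sends the diagram to an annular diagram
$D$, whose associated link $J\cup A$ is the quotient link of $\psi$. Every edge
of $D$ is the image of an edge upstairs, so $D$ is alternating too.

\begin{Proposition}\label{p:bridge}
If an alternating annular diagram $D$ represents a trivial knot $J$, then
$J\cup A$ is a $2$-bridge link.
\end{Proposition}

\begin{proof}
Among the alternating annular diagrams giving this link, take $D$ with the
fewest crossings. If it has none, $J\cup A$ is a Hopf link or a trivial link, so
assume that it has some. A \emph{nugatory circle} for a crossing is a simple
closed curve that meets $D$ only at that crossing, where it passes from one
corner to the opposite one.

\emph{Every crossing has a nugatory circle.} The determinant of an alternating
diagram is the number of spanning trees of its checkerboard graph
(\cite{Ba,Cr}; this is the matrix-tree theorem applied to the Goeritz matrix).
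The trivial knot has determinant $1$, so the graph of $D$ has just one spanning
tree, and each of its edges is a loop or a bridge. In either case two opposite
corners of the corresponding crossing lie in the same region of
$(\Pi\cup\{\infty\})\setminus D$. Join them by an arc in that region.

\emph{These circles can be chosen disjoint.} The regions are discs, so we can
draw the arcs like chords: any two meet at most once, transversally. We also
keep them off $O$ and $\infty$. Two transverse closed curves on a sphere meet an
even number of times, so the circles are disjoint.

\emph{They are concentric.} Suppose that one of them bounds a disc in
$\Pi\setminus\{O\}$. Turning over the part of $D$ inside this disc undoes the
crossing, keeps the diagram alternating, and moves $J$ in the complement of $A$.
This contradicts the choice of $D$. So all the circles go around $O$.

Now thicken each circle to a thin annulus. It meets $D$ in two arcs which run
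from one boundary circle to the other and cross once. The rest of
$\Pi\cup\{\infty\}$ consists of a disc about $O$, a disc about $\infty$, and the
intermediate annuli. These pieces contain no crossings, and each of their
boundary circles meets $D$ twice. Since $D$ is connected, each disc contains one
arc of $D$, and each intermediate annulus contains two arcs joining its two
boundary circles. After a homeomorphism of $\Pi$ fixing $O$, we may therefore
assume that all the boundary circles are round with centre $O$, and that the
distance from $O$ is strictly monotone along every arc in every annulus.

Sweep out $\S^3$ by the round spheres centred at $O$. From the innermost
boundary circle to the outermost, each sphere meets $J$ twice and $A$ twice, and
the link is a braid on four strands. Each of the two remaining balls contains
its vertical diameter and an embedded arc of its equatorial disc missing the
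centre, which form a trivial tangle. A trivial tangle stays trivial when a braid
is attached to it, so $J\cup A$ is $2$-bridge.
\end{proof}


\section{Symmetry of two-bridge links}\label{s:symmetry}

The next fact is classical (see \cite[Chapter 12]{BZ} for background). We recall
the usual argument, which uses the description of trivial tangles by slopes, as
in \cite{HT}.

\begin{Proposition}\label{p:exchange}
The components of a two-component $2$-bridge link $L$ are exchanged by a
homeomorphism of $\S^3$.
\end{Proposition}

\begin{proof}
Let $S$ be a sphere cutting $L$ into trivial tangles. Identify $S$ with the
quotient of $\R^2$ by the maps $x\mapsto\pm x+v$, $v\in2\Z^2$, so that the four
points of $L\cap S$ form the image of $\Z^2$. Any two disjoint arcs of $S$
joining these points in pairs are isotopic, relative to their ends, to a
\emph{straight pair}: the image of all lines of a fixed slope in
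${\mathbb Q}\cup\{\infty\}$ through points of $\Z^2$. Viewing each of the two
balls as the cone on $S$, we may thus assume that its tangle is a straight pair
pushed radially to a constant depth and joined radially to its four ends.

Translation by a vector of $\Z^2$ induces a homeomorphism of $S$ that preserves
every straight pair. Coning it to both balls gives a homeomorphism of
$(\S^3,L)$. These translations act transitively on $L\cap S$, so one of them
takes a point of the first component to a point of the second.
\end{proof}


\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

From now on $n>2$. We use the following known results.

\begin{enumerate}[(I)]
\item A prime alternating knot is a torus knot or is hyperbolic \cite{Me}.

\item A prime alternating knot with an $n$-period has an alternating annular
diagram invariant under the rotation through $2\pi/n$ \cite[Theorem 3.1]{CQ}.

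\item The Smith conjecture \cite{MB}: a non trivial, orientation preserving,
finite order diffeomorphism of $\S^3$ with a fixed point is conjugate to a
rotation. In particular, its fixed-point set is a single unknotted circle, and
$M(K,n)\cong\S^3$ only if $K$ is trivial.

\item Standard consequences of Thurston's orbifold theorem \cite{BLP,BP}, of
Mostow rigidity, and of Dunbar's list of geometric orbifolds \cite{D}. The
manifold $M(K,3)$ is flat exactly when $K$ is the figure-eight knot $4_1$. If
$(K,n)\neq(4_1,3)$, then $M(K,n)$ is hyperbolic when $K$ is hyperbolic, and is
Seifert fibred only when $K$ is trivial or a torus knot. A finite group of
orientation preserving diffeomorphisms of a closed hyperbolic $3$-manifold that
does not act freely is conjugate to a group of isometries.
\end{enumerate}

We also need two statements in which alternating diagrams play no part. Their
proofs follow that of the theorem.

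\begin{Proposition}\label{p:torus}
Torus knots with homeomorphic $n$-fold cyclic branched covers are equivalent.
\end{Proposition}

\begin{Proposition}[after Zimmermann]\label{p:twins}
Suppose that $M(K,n)$ is hyperbolic and that $K'$ is an $n$-twin of $K$. Then
$K$ has an $n$-period. Moreover, if $J\cup A$ is the quotient link of any
$n$-period of $K$, then $J$ is trivial and $K'$ is equivalent to the preimage of
$A$ in $M(J,n)$.
\end{Proposition}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Suppose that the prime alternating knot $K$ has an $n$-twin $K'$. By (IV),
neither $(K,n)$ nor $(K',n)$ is $(4_1,3)$. If $K$ were a torus knot, $K'$ would
be one too by (III) and (IV), against Proposition~\ref{p:torus}. Hence $M(K,n)$
is hyperbolic, by (I) and (IV).

By Proposition~\ref{p:twins} and (II), $K$ has an alternating annular diagram
invariant under a rotation of order $n$. This rotation is an $n$-period, and its
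quotient link $J\cup A$ comes from an alternating annular diagram. The knot $J$
is trivial by Proposition~\ref{p:twins}, so Propositions~\ref{p:bridge}
and~\ref{p:exchange} give a homeomorphism of $\S^3$ exchanging $J$ and $A$. It
lifts to a homeomorphism $M(A,n)\to M(J,n)$ taking the preimage of $J$, which is
$K$, to the preimage of $A$, which is equivalent to $K'$. So $K$ and $K'$ are
equivalent, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:torus}]
Let $M$ be the $n$-fold cover of the $(a,b)$-torus knot, with $a,b\ge2$ coprime.
Put $\alpha=\gcd(a,n)$, $\beta=\gcd(b,n)$ and $d=\alpha\beta$. By
\cite[Theorem 1]{NRL}, $M$ is Seifert fibred over an orientable orbifold $B$ of
genus $g=(\alpha-1)(\beta-1)/2$ with
\[
\beta \text{ points of order } a/\alpha,\qquad
\alpha \text{ points of order } b/\beta,\qquad
\text{one point of order } n/d.
\]
These three orders are pairwise coprime, and points of order $1$ do not count as
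cone points.

If $g=0$, say $\alpha=1$, there are $\beta$ cone points of order $a$. There is
at least one more if $\beta=2$, because $n>2$, and there are two more if
$\beta=1$. So $B$ is never a sphere with fewer than three cone points. Two
Seifert fibrations of a closed orientable manifold over orientable bases,
neither of which is such a sphere, have isomorphic bases
\cite[Chapter VI]{J}. It is thus enough to recover $\{a,b\}$ from $B$ and $n$.

The product $m$ of the distinct cone orders of $B$ (with $m=1$ if there are
none) and the orbifold Euler characteristic of $B$ are
\[
m=\frac{abn}{d^2},\qquad
\chi(B)=d\left(\frac1a+\frac1b+\frac1n-1\right).
\]
Once $d$ is known these give $ab$ and $a+b$, hence $\{a,b\}$. If some order is
shared by exactly $k\ge2$ cone points, then $k$ is one of $\alpha,\beta$ and the
other is $1+2g/(k-1)$, which gives $d$. Suppose that no order is repeated. If
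$g=0$, the previous paragraph shows that $d=1$. If $g>0$, then
$\alpha,\beta\ge2$, so $a/\alpha=b/\beta=1$ and $d=n/m$.
\end{proof}

The last proof is Zimmermann's Sylow argument \cite{Z}, arranged so as to treat
all $n>2$ at once.

\begin{proof}[Proof of Proposition~\ref{p:twins}]
Let $H$ be the deck group of $M=M(K,n)$. By (IV), we can choose a hyperbolic
metric on $M$ invariant under $H$ and, if an $n$-period $\psi$ of $K$ is given,
under the lifts of $\psi$ as well. Let $G$ be the finite group of orientation
preserving isometries of $M$. By (IV) again, we may assume that the deck group
$H'$ for $K'$ lies in $G$. The non trivial elements of $H$ all have the same
fixed-point set, a closed geodesic $C$. Define $C'$ likewise. Let $T\subset G$
be the subgroup preserving $C$ and its direction. We make three remarks.

\begin{enumerate}[(a)]
\item $T$ is abelian, since it acts by screw motions along $C$. Any other
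element of $G$ preserving $C$ is a half-turn with a fixed point on $C$. The same
holds for $C'$.

\item $T/H$ acts on $(\S^3,K)$, rotating $K$ along itself. As $K$ is knotted,
(III) shows that no non trivial element fixes $K$ pointwise. So $T/H$ is cyclic,
and the elements of $T\setminus H$ fix no point of $C$.

\item For a prime $p$, at most one circle $E\neq C$ is the fixed-point set of an
element of order $p$ of $T$. Indeed, the image of such an element generates the
unique subgroup of order $p$ of $T/H$. By (III) this subgroup fixes a single
circle of $\S^3$. Since $E$ projects onto that circle and is $H$-invariant by
(a), it is the whole preimage.
\end{enumerate}

We claim that $H'$ has a conjugate in $T$. Let $q$ be a divisor of $n$ which is
an odd prime or $4$, and let $p$ be the prime dividing $q$. Call an element of
$G$ a \emph{$q$-rotation} if it has order $q$ and its non trivial powers all
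have the same fixed-point set, a single circle called its \emph{axis}. Choose
$q$-rotations $h\in H$ and $h'\in H'$. After conjugating $H'$, they lie in the
same Sylow $p$-subgroup $P$ of $G$. Let $\mathcal E$ be the set of axes of the
$q$-rotations in $P\cap T$. By (b) and (c), it consists of $C$ and at most one
other circle, disjoint from $C$. Let $N$ be the stabiliser of the set
$\mathcal E$ in $P$. It contains $P\cap T$, by (a).

Every $q$-rotation $r\in N$ lies in $T$. If $r(C)=C$, this follows from (a).
Otherwise $r$ swaps the two circles of $\mathcal E$, so $q=4$ and the axis of
$r$ misses both. Then $r^2$ preserves $C$ and fixes none of its points, so it
lies in $T$ by (a), and its fixed-point set is a third circle, against (c).

Thus $\mathcal E$ is the set of axes of all the $q$-rotations in $N$. It is
therefore preserved by the normaliser of $N$ in $P$, which must then equal $N$.
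No proper subgroup of a finite $p$-group is its own normaliser, so $N=P$ and
$h'\in T$. Now $H$ commutes with $h'$ and so preserves $C'$. As $H$ is cyclic of
order $n>2$, (a) applied to $C'$ shows that $H$ commutes with $H'$. Hence $H'$
preserves $C$, and $H'\subset T$ by (a). This proves the claim.

If $H\cap H'$ were non trivial we would have $C=C'$, so $H=H'$ by (b), and $K$
and $K'$ would be equivalent. Hence $H'$ maps isomorphically onto the unique
subgroup of order $n$ of $T/H$. This subgroup fixes the image of $C'$, which
misses $K$ by (b), so it is generated by an $n$-period of $K$. If $\psi$ was
given, it has no fixed point on $K$, so its lifts lie in $T$ and it generates
this same subgroup. The quotient link $J\cup A$ is therefore the image of
$C\cup C'$ in $M/HH'$.

Finally, $H$ acts faithfully on $M/H'\cong\S^3$ and fixes the image of $C$. By
(III) it acts as a group of rotations. So $J$ is trivial, and $M/H'\to M/HH'$ is
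the $n$-fold cyclic cover branched along $J$. The preimage of $A$ is the image
of $C'$ in $M/H'$, which is $K'$.
\end{proof}

\paragraph{Acknowledgements}
The idea of applying Bankwitz's work to the quotient diagram comes from
\cite{P1}, where L. Watson is thanked for pointing to alternating diagrams of
the trivial knot.

\end{document}
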